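\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\ini}{{\rm in}}
\newcommand{\step}[2]{\medskip\noindent{\bf \# Step (#1): #2}}

\begin{document}

\title[Sharp Front Asymptotics for Go or Grow Models]{Sharp Front Asymptotics for Go or Grow Models of Aerotaxis with General Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal, rank-based ``go or grow'' model of aerotaxis and its local counterpart. Demircigil and Henderson located the front up to $O(1)$ for steep, rapidly decaying data. We show, without any steepness assumption, that their pulled, pushmi-pullyu, and pushed asymptotics hold if and only if one moment of the datum is finite, and that they then hold up to $o(1)$. We also find the basin of attraction of each traveling wave and locate the front up to $o(1)$ throughout it. These results follow from a description that needs no rate of decay: the solution approaches a family of entire solutions labeled by measures that are read off from the datum, and this gives the arrival time of the front up to $o(1)$.
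\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its context}

\subsubsection{The model}

Consider cells on the line with density $\rho(t,x)$, and let $P(t,x)=\int_x^\infty\rho(t,y)\,dy$. All cells diffuse. Those with less than one unit of mass ahead of them divide, and the others drift to the right with speed $\chi\geq0$:
\[
\rho_t+\chi(\1_{\{P\geq1\}}\rho)_x=\rho_{xx}+\1_{\{P<1\}}\rho .
\]
This equation was derived from a branching particle system in~\cite{DT}, following the experiments on aerotaxis in~\cite{Cochet}. As observed in~\cite{DH}, the function $v=P$ solves
\begin{equation}\label{e.v}
v_t+\chi(A(v))_x=v_{xx}+v-A(v)
\end{equation}
with $A(s)=(s-1)_+$. This is the \emph{nonlocal model}, which is our main interest. The \emph{local model} of~\cite{DH} is~\eqref{e.v} with $A(s)=\1_{\{s=1\}}$ and $0\leq v\leq1$. We treat both at once. The front position and the arrival time are
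\[
\overline x(t)=\sup\{x: v(t,x)\geq1\}\qquad\text{and}\qquad \overline t(x)=\inf\{t>0:v(t,x)\geq1\}.
\]
Let
\[
\lambda_*=\frac1{\max\{1,\chi\}},\qquad c_\lambda=\lambda+\frac1\lambda,\qquad c=c_{\lambda_*}.
\]
A datum $v_\ini\not\equiv0$ is \emph{admissible} if it is nonincreasing, tends to $0$ at $+\infty$, is at most $1$ in the local model, and satisfies
\begin{equation}\label{e.left}
v_\ini(x)\leq C(1+e^{-\beta x})\qquad\text{for some }\beta\in(0,c-\chi).
\end{equation}
In the nonlocal model, monotonicity only says that $\rho_\ini$ is a nonnegative measure. The total mass may be finite or infinite. The threshold $c-\chi$ cannot be increased (Section~\ref{ss.sharp}).

\subsubsection{Traveling waves and the three regimes}

For $\lambda\in(0,\lambda_*]$ there is a positive, nonincreasing traveling wave $\Phi_\lambda(x-c_\lambda t)$. It solves $\Phi_\lambda''+c_\lambda\Phi_\lambda'+\Phi_\lambda=0$ on $x>0$ with $\Phi_\lambda(0)=1$, and
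\[
\begin{array}{lll}
\Phi_\lambda(x)=1-\dfrac{x}{c_\lambda-\chi}\ \text{ for }x\leq0,\quad&\Phi_\lambda'(0^+)=-\dfrac1{c_\lambda-\chi}\quad&\text{(nonlocal model)},\\[2ex]
\Phi_\lambda(x)=1\ \text{ for }x\leq0,&\Phi_\lambda'(0^+)=-\chi&\text{(local model)}.
\end{array}
\]
The minimal wave is $\Phi_{\lambda_*}$. Demircigil and Henderson~\cite[Theorem~1.2]{DH} proved that
\begin{equation}\label{e.DH}
\overline x(t)=ct-r\log t+O(1),\qquad\text{where}\quad
r=\begin{cases}3/2&\text{if }\chi<1\quad\text{(pulled)},\\ 1/2&\text{if }\chi=1\quad\text{(pushmi-pullyu)},\\ 0&\text{if }\chi>1\quad\text{(pushed)}.\end{cases}
\end{equation}
They assume that the datum is steeper than the minimal wave, has an exponential moment, and satisfies a Gaussian tail condition. In the pulled nonlocal case they also need $\|\rho_\ini\|_\infty<1$. They leave the stability of the wave open.

\subsubsection{An averaged equation and a family of measures}

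In place of the shape defect function of~\cite{DH}, we use the average
\[
V(t,x)=\int_0^\infty e^{-p}\,v(t,x-\chi p)\,dp,\qquad\text{so that}\qquad v=V+\chi V_x .
\]
The nonlinear terms in~\eqref{e.v} combine into $(1+\chi\partial_x)A(v)$. Hence
\begin{equation}\label{e.V}
V_t=V_{xx}+V-F,\qquad\text{where}\quad F=A(v)\geq0.
\end{equation}
Thus, even in the pushed regime, $V$ solves a linear equation with absorption behind the front.

Near a point $(T,X)$ with $T$ large, the part of the linear solution that originates at $y=X-2\lambda T$ looks like a multiple of
\[
e_\lambda(t,x)=e^{-\lambda x+(1+\lambda^2)t}.
\]
We record these parts with a weight that accounts for the absorption. Set
\[
\begin{array}{lll}
m(T)=2T-\frac32\log(T+8),\quad&w_T(\lambda)=\big(m(T)/T-2\lambda\big)_+\quad&\text{if }\chi\leq1,\\[1ex]
m(T)=cT,&w_T(\lambda)=1&\text{if }\chi>1,
\end{array}
\]
and define
\begin{equation}\label{e.nu}
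\nu_{T,X}(d\lambda)=\sqrt{T/\pi}\;w_T(\lambda)\,e^{(1-\lambda^2)T}\,V_\ini(X-2\lambda T)\,d\lambda,\qquad M(T,X)=\nu_{T,X}(\R).
\end{equation}
Let $\cM$ be the set of finite nonnegative measures on $[0,\lambda_*]$, with the weak topology. We obtain $\mu_{T,X}\in\cM$ from $\nu_{T,X}$ by moving the mass outside $[0,\lambda_*]$ to the nearest endpoint.

For large $T$, the function $M(T,\cdot)$ is continuous, is strictly decreasing where it is positive, exceeds $1$ near $-\infty$, and tends to $0$ at $+\infty$. We may therefore define a continuous function $X(T)$ and probability measures $\mu_T$ by
\[
M(T,X(T))=1\qquad\text{and}\qquad\mu_T=\mu_{T,X(T)}.
\]
These are computed from the datum without solving~\eqref{e.v}. In one case the absorption at bounded times also affects the limit, so we single it out: a datum is \emph{light} if $\chi<1$ and $\int_0^\infty xe^xv_\ini\,dx<\infty$.

\subsection{Main Results}

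Our first result is the sharp form of~\eqref{e.DH}.

\begin{theorem}[Front asymptotics]\label{t.front}
Fix $\chi\geq0$, and let $v$ solve either model with an admissible datum. Set
\[
I=\int_0^\infty xe^xv_\ini(x)\,dx\quad\text{if }\chi<1,\qquad I=\int_\R e^{x/\chi}v_\ini(x)\,dx\quad\text{if }\chi\geq1.
\]
If $I=\infty$, then $\overline x(t)-(ct-r\log t)\to+\infty$. If $I<\infty$, then $v(t,\overline x(t)+\cdot)\to\Phi_{\lambda_*}$ locally uniformly, and the following holds as $t\to\infty$.
\begin{itemize}
\item \textbf{Pushed case:} if $\chi>1$, then, with $q=5$ in the nonlocal model and $q=3$ in the local model,
\[
\overline x(t)=ct+\chi\log\frac{(\chi^2-1)I}{\chi^q}+o(1).
\]
\item \textbf{Pushmi-pullyu case:} if $\chi=1$, then
\[
\overline x(t)=2t-\frac12\log t+\log\frac I{\sqrt\pi}+o(1).
\]
\item \textbf{Pulled case:} if $\chi<1$, then, for some $x_\infty\in\R$,
\[
\overline x(t)=2t-\frac32\log t+x_\infty+o(1).
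\]
\end{itemize}
\end{theorem}

The data in~\cite[Theorem~1.2]{DH} are admissible and have $I<\infty$. Next we decide which data converge to a wave. Let $k_\lambda=(1+\lambda^2-\chi\lambda)^{-1}$ in the nonlocal model and $k_\lambda=1$ in the local model, and put
\[
a_\lambda=\frac{2k_\lambda}{1+\lambda}\quad\text{if }\chi\leq1,\qquad a_\lambda=\frac{k_\lambda}{1-\lambda^2}\quad\text{if }\chi>1.
\]

\begin{theorem}[Basins of attraction]\label{t.basin}
Let $v_\ini$ be admissible and $\lambda\in(0,\lambda_*]$. Then $v(t,\overline x(t)+\cdot)\to\Phi_\lambda$ locally uniformly if and only if
\begin{equation}\label{e.tail}
\lim_{x\to\infty}\frac{\log v_\ini(x)}x=-\lambda\quad(\text{when }\lambda<\lambda_*),\qquad
\limsup_{x\to\infty}\frac{\log v_\ini(x)}x\leq-\lambda_*\quad(\text{when }\lambda=\lambda_*).
\end{equation}
If~\eqref{e.tail} holds and the datum is not light, then
\begin{equation}\label{e.position}
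\overline x(t)=X(t)-\lambda^{-1}\log a_\lambda+o(1).
\end{equation}
In the nonlocal model,~\eqref{e.tail} also implies that, for every $c'>\chi+\beta$,
\begin{equation}\label{e.rho}
\sup_{x\geq c't}\big|\rho(t,x)+\Phi_\lambda'(x-\overline x(t))\big|\to0 .
\end{equation}
\end{theorem}

When $\rho_\ini$ is bounded, any $c'>\chi$ is allowed in~\eqref{e.rho}. Both theorems follow from the next one, which also covers oscillating and arbitrarily slowly decaying tails. A solution is \emph{entire} if it is defined for all $t\in\R$.

\begin{theorem}[Arbitrary tails]\label{t.all}
For each model and each $\chi\geq0$, there is a continuous, injective family $(v_\mu)_{\mu\in\cM}$ of entire solutions such that
\[
\theta(\mu):=\inf\{t\in\R:v_\mu(t,0)\geq1\}
\]
is finite and continuous on $\cM\setminus\{0\}$, and the following holds for every admissible datum.
\begin{enumerate}[(i)]
\item If the datum is light, then there is $a>0$ such that $v(T+\cdot,m(T)+\cdot)\to v_{a\delta_1}$ locally uniformly on $\R^2$ as $T\to\infty$.
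\item If the datum is not light, $T_n\to\infty$, and $\mu_{T_n,X_n}\to\mu$, then $v(T_n+\cdot,X_n+\cdot)\to v_\mu$ locally uniformly on $\R^2$.
\item If the datum is not light, then $X(T)\to\infty$ and
\[
\overline t(X(T))=T+\theta(\mu_T)+o(1)\qquad\text{as }T\to\infty.
\]
\end{enumerate}
\end{theorem}

The probability measures form a compact subset of $\cM$, so $|\theta(\mu_T)|$ is bounded independently of the datum. We state (iii) for the arrival time because the limiting profile may be flat: $v_{\delta_0}$ does not depend on $x$.

The main step is the proof of (ii) when $\chi\leq1$. We apply the operator $2t\partial_x+x$, which commutes with the heat operator, to Duhamel's formula for~\eqref{e.V}. While the front stays behind the curve $m$, the absorption contributes to the resulting identity only near the two ends of the time interval. This determines the leading edge of every limit, and a Liouville theorem identifies the limit. The same argument, applied at a first crossing time, shows that the front does stay behind a suitable translate of $m$.

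We do not obtain rates of convergence, and we do not treat the borderline growth $\beta=c-\chi$. We have no closed formula for $x_\infty$, or for $\theta(\mu)$ when $\mu$ is a general measure.

\subsection{Connection with earlier work}

For the Fisher--KPP equation, the analogues of Theorems~\ref{t.front} and~\ref{t.basin} go back to Bramson~\cite{Bramson}. The weight $w_T$ plays the role of his Brownian barrier probability, or of the Dirichlet problem in~\cite{HNRR}. For~\eqref{e.v} with a smooth flux and steep data, see An, Henderson, and Ryzhik~\cite{AHR} and Patterson~\cite{Patterson}. The latter proves convergence at the rate $1/t$ when $\chi\leq1$ and $A\in C^2([0,1])$ satisfies $A(1)=1$ and a convexity condition. Neither of our fluxes is covered there. For the nonlocal model,~\eqref{e.DH} is the best earlier result that we know.

The local model is equivalent to a free boundary problem of Berestycki, Brunet, and Derrida~\cite{BBD}. In that setting, the substitution $v=V+\chi V_x$ is due to them, and it was made rigorous and inverted by Berestycki, Penington, and Tough~\cite{BPT}. We borrow it from these works. For the local model with $v_\ini(-\infty)=1$, Theorem~\ref{t.front} and most of Theorem~\ref{t.basin} are contained in, or follow directly from,~\cite[Theorems~1.2, 1.3, 1.7 and Section~1.2]{BPT}, whose proofs are largely probabilistic. Our constants agree with theirs after rescaling.

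For the local model, we add two things. The first is Theorem~\ref{t.all}. The second is~\eqref{e.position} on the whole basin of the minimal wave, since the position formula in~\cite[Theorem~1.3]{BPT} assumes that $V_\ini(x)\leq e^{x^\gamma-x}$ for large $x$ with $\gamma<1/2$. The nonlocal model is not a case of their problem, and we use none of their theorems.

Entire solutions labeled by measures were introduced for the Fisher--KPP equation by Hamel and Nadirashvili~\cite{HN}; see also~\cite{GWZ}. The family $v_\mu$ is an analogue of theirs.

\subsection{Organization of the paper}

Section~\ref{s.basic} collects the basic properties of~\eqref{e.v} and~\eqref{e.V}. Section~\ref{s.measure} concerns the measures~\eqref{e.nu}, and Section~\ref{s.entire} contains the Liouville theorem. In Section~\ref{s.conv} we construct $v_\mu$ and prove Theorem~\ref{t.all}(i)--(ii) for bounded data. Section~\ref{s.front} deduces all other statements from these two. Section~\ref{s.unbdd} removes the boundedness assumption.

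\subsection{Notation}

We write $z=x-ct$ and $\hat f(t,z)=e^{\lambda_*z}f(t,z+ct)$. The heat kernel is $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and
\begin{equation}\label{e.Gamma}
\Gamma_t(x):=e^tG_t(x)=e^{-(x-2t)}G_t(x-2t).
\end{equation}
We let $\ell(t)=\frac32\log(t+8)$. Indices on $v$ carry over to $V$, $F$, $M$, $\nu$, and $\mu$. The constant $C$ may change from line to line.

\section{The Averaged Equation}\label{s.basic}

By a \emph{solution} we mean a continuous distributional solution of~\eqref{e.v} that is nonnegative, is nonincreasing in $x$, is at most $1$ in the local model, and obeys a bound of the form~\eqref{e.left} on bounded time intervals. Data are attained in $L^1_{\rm loc}$. We freely use the maximum principle for linear parabolic inequalities with bounded measurable lower order coefficients, in the class of exponentially bounded functions.

\begin{proposition}\label{p.basic}
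Every admissible datum has a solution. A solution is determined by its initial value, and ordered admissible data give ordered solutions. Moreover:
\begin{enumerate}[(a)]
\item $V$ solves~\eqref{e.V}, and $0\leq F\leq v\leq V\leq\Gamma_t*V_\ini$.
\item $v_t-v_{xx}\geq0$. In the nonlocal model, $v_t+\chi v_x-v_{xx}\leq1$.
\item For any two solutions there is a measurable $\alpha$, with values in $[0,1]$, such that $D=V_1-V_2$ satisfies
\[
D_t\leq D_{xx}+D-\alpha(D+\chi D_x)\qquad\text{a.e. on }\{D>0\}.
\]
\item A sequence of solutions that obey the growth bound uniformly has a subsequence converging locally uniformly to a solution. Along it, $V$ and $V_x$ converge locally uniformly, as does $v_x$ in the nonlocal model, and $F$ converges weakly-$*$ in $L^\infty_{\rm loc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi(c-\chi)\leq1$, we have $\chi\beta<1$. Thus the average converges, and it inverts $1+\chi\partial_x$. This gives~\eqref{e.V}. The rest of (a) follows from the monotonicity of $v$ and Duhamel's formula. In particular, $V_t,V_{xx}\in L^p_{\rm loc}$ for all $p<\infty$.

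The first part of (b) holds because $F\leq v$ and $F_x\leq0$. In the nonlocal model,
\begin{equation}\label{e.nondiv}
v_t+\chi\1_{\{v>1\}}v_x-v_{xx}=\min\{v,1\},
\end{equation}
and the second part follows from $v_x\leq0$.

For (c) in the nonlocal model, let $\alpha$ be the difference quotient of $A$ between $v_1$ and $v_2$. In the local model, monotonicity gives $\{v=1\}=\{V=1\}$. Hence $D>0$ forces $F_2=0$, and we take $\alpha=0$. Uniqueness follows from (c).

The convergence in (d) follows from interior $L^p$ estimates for~\eqref{e.V} and~\eqref{e.nondiv}. In the local model we must identify the weak limit $F$. It vanishes on $\{v<1\}$ by uniform convergence. Almost everywhere on $\{v=1\}=\{V=1\}$ we have $V_t=V_{xx}=0$, so $F=1$ there.

For a Lipschitz flux, existence and comparison are standard; see~\cite[Section~3.1]{DH}, whose energy estimates hold with any exponential weight after changing the constants. Monotonicity in $x$ follows by comparison with translates, and the growth bound follows from (b). For the local model, use the fluxes $(s-1+\eps)_+/\eps$, as in~\cite{DH}. The solutions and their fluxes take values in $[0,1]$, and the proof of (d) applies as $\eps\to0$. Duhamel's formula for $V$ passes to the limit, so the datum is attained. The ordering passes to the limit as well.
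\end{proof}

The next lemma converts the convergence of solutions into the convergence of fronts. Its proof is the usual nondegeneracy argument for obstacle problems.

\begin{lemma}\label{l.nondeg}
Suppose that solutions $v^n$ converge uniformly, in a neighborhood of $(t,x)$, to a function that is at least $1$. Then $v^n(t,x)\geq1$ for large $n$.
\end{lemma}

\begin{proof}
For a small $\delta<1$ and all large $n$, we have $v^n\geq1-\delta^2/6$ on $Q=[t-\delta^2,t]\times[x-\delta,x+\delta]$. Let $\psi(s,y)=v^n(s,y)+\frac16((y-x)^2+t-s)$. Then $\psi\geq1$ on the parabolic boundary of $Q$. Where $\psi<1$, we have $v^n<1$, and so $\psi_s-\psi_{yy}=v^n-\frac12>0$. Hence $\min_Q\psi\geq1$.
\end{proof}

\section{The Measures $\mu_{T,X}$}\label{s.measure}

This section involves only the linear equation. Write $X=m(T)+\sigma$. In the variable $y=X-2\lambda T$, the measure $\nu_{T,X}$ is $\Gamma_T(X-y)V_\ini(y)\,dy$, multiplied by $(y-\sigma)_+/T$ when $\chi\leq1$. Therefore
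\begin{equation}\label{e.M}
M(T,m(T)+\sigma)=\begin{cases}
\displaystyle\frac{(1+8/T)^{3/2}}{\sqrt{4\pi}}\int_0^\infty ye^yV_\ini(\sigma+y)\,e^{-(y+\ell(T))^2/4T}\,dy&\text{if }\chi\leq1,\\[2ex]
e^{-\sigma/\chi}\,(G_T*\hat V_\ini)\big(\sigma+(\chi-\chi^{-1})T\big)&\text{if }\chi>1.
\end{cases}
\end{equation}
When $\chi\leq1$,~\eqref{e.Gamma} also gives
\begin{equation}\label{e.kernel0}
T^{-1}\Gamma_T(m(T)+\sigma-y)\leq Ce^{y-\sigma}\qquad\text{for }T\geq1.
\end{equation}
When $\chi\geq1$, the function $\hat V_\ini(x)=\chi^{-1}\int_{-\infty}^xe^{y/\chi}v_\ini\,dy$ is nondecreasing with limit $I/\chi$. When $\chi<1$, Fubini's theorem shows that $\int_0^\infty xe^xV_\ini\,dx<\infty$ exactly when the datum is light.

\begin{lemma}\label{l.measure}
The following hold for admissible data.
\begin{enumerate}[(a)]
\item For $T\geq C$, the density of $\nu_{T,X}$ at a point $\lambda$ at distance $d>0$ from $[0,\lambda_*]$ is at most $CM(T,X)\sqrt T(1+|\lambda|)e^{-d^2T}$. Here $C$ depends only on $\chi$.
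\item $M(t,m(t)+\sigma)\leq2M(T,m(T)+\sigma)$ for $14\leq t\leq T$, and for $0<t\leq T$ if $\chi>1$.
\item Suppose that $T_n\to\infty$ and $\mu^n_{T_n,m(T_n)}\to\mu$. If $\chi\leq1$, suppose also that $V^n_\ini\to0$ pointwise. Then, for all $(t,x)\in\R^2$,
\[
\mu^n_{T_n+t,\,m(T_n)+x}\to e_\lambda(t,x)\,\mu(d\lambda).
\]
\item If the datum is not light, then $M(T,cT-r\log T+\sigma)\to Je^{-\lambda_*\sigma}$ for each $\sigma$. Here $J=I/\chi$ if $\chi>1$, $J=I/\sqrt\pi$ if $\chi=1$, and $J=\infty$ if $\chi<1$. Consequently, if $T_n\to\infty$ and $M(T_n,X_n)$ is bounded, then $X_n-m(T_n)$ is bounded below, and it tends to $+\infty$ if $\chi\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $V_\ini$ is nonincreasing, $M(T,X)\geq\nu_{T,X}([0,T^{-1/2}])\geq C^{-1}e^TV_\ini(X)$. This gives the bound for $\lambda<0$. If $\chi\leq1$, the density vanishes for $\lambda>1$. If $\chi>1$, the monotonicity of $\hat V_\ini$ shows that the density is $\sqrt Te^{-(\lambda-\lambda_*)^2T}$ times a nonincreasing function of $\lambda$. We then compare with the mass of $[\lambda_*-T^{-1/2},\lambda_*]$.

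(b) If $\chi\leq1$, then $(y+\ell(T))^2/T$ decreases in $T$ for $y\geq0$, because $2T\ell'(T)<3<\ell(T)$. Also $(1+8/14)^{3/2}<2$. If $\chi>1$, write $G_T=G_{T-t}*G_t$ in~\eqref{e.M}, and use that $G_t*\hat V_\ini$ is nondecreasing and $G_{T-t}$ is even.

(c) By (a), $\nu^n_{T_n,m(T_n)}\to\mu$, and every function $e^{C\lambda^2}$ is uniformly integrable for these measures when $n$ is large. Consider the point $y=m(T_n)-2\lambda T_n$. For the shifted measure it corresponds to the parameter $(2\lambda T_n+x)/(2T_n+2t)$, which tends to $\lambda$. The ratio
\[
\frac{\Gamma_{T_n+t}(2\lambda T_n+x)}{\Gamma_{T_n}(2\lambda T_n)}=\sqrt{\frac{T_n}{T_n+t}}\exp\Big(t+\frac{T_n(\lambda^2t-\lambda x)}{T_n+t}-\frac{x^2}{4(T_n+t)}\Big)
\]
tends to $e_\lambda(t,x)$ and is at most $Ce^{C\lambda^2}$. Both limits are locally uniform in $\lambda$. This settles the case $\chi>1$.

If $\chi\leq1$, the weights are $y_+/T_n$ and $(y-\sigma_n)_+/(T_n+t)$, with $\sigma_n$ bounded. On $y\geq L$ their ratio is $1+O(1/L)+o(1)$. On $y\leq L$ both masses tend to zero, by~\eqref{e.kernel0} and the assumption on $V^n_\ini$. Let $n\to\infty$ and then $L\to\infty$.

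(d) Use~\eqref{e.M}. For $\chi>1$, the limit follows from $\hat V_\ini\nearrow I/\chi$. For $\chi<1$, it follows from Fatou's lemma. For $\chi=1$, replace $\sigma$ in~\eqref{e.M} by $\sigma+\log T+o(1)$, and use $\hat V_\ini\nearrow I$ together with $\int_0^\infty ye^{-(y+\ell(T))^2/4T}dy\sim2T$. The last assertion follows because $M(T,\cdot)$ is nonincreasing.
\end{proof}

We also need data that produce a prescribed measure. Let $w_\infty=\lim_{T\to\infty}w_T$.

\begin{lemma}\label{l.realize}
Let $\mu=\sum_ib_i\delta_{\lambda_i}$ be a finite sum with $b_i>0$ and $0<\lambda_i<\lambda_*$. The data
\[
v^n_\ini(y)=\min\Big\{1,\ \sum_i\frac{(1-\chi\lambda_i)b_i}{w_\infty(\lambda_i)}\,e_{\lambda_i}(-n,y-m(n))\Big\}
\]
tend to zero pointwise, and $\mu^n_{n,m(n)}\to\mu$.
\end{lemma}

\begin{proof}
The first claim holds because $c_{\lambda_i}n-m(n)\to\infty$. Without the truncation at $1$, the density~\eqref{e.nu} would be
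\[
\sum_ib_i\frac{w_n(\lambda)}{w_\infty(\lambda_i)}\sqrt{n/\pi}\,e^{-n(\lambda-\lambda_i)^2}.
\]
For large $n$ the truncation acts only on $y<0$. It therefore multiplies $V^n_\ini(y)$ by a factor in $[1-e^{-\gamma y_+},1]$, with $\gamma>0$ independent of $n$. Since $2\lambda_i<c$, this factor tends to $1$ at $y=m(n)-2\lambda n$, uniformly for $\lambda$ near $\lambda_i$.
\end{proof}

\section{Entire Solutions}\label{s.entire}

We characterize $v_\mu$ by its leading edge in the distant past. Let $h_\lambda=e_\lambda$ if $\chi>1$. If $\chi\leq1$, let
\[
h_\lambda=\frac{e_\lambda-e_{2-\lambda}}{2(1-\lambda)}=e^{-z+(1-\lambda)^2t}\,\frac{\sinh((1-\lambda)z)}{1-\lambda},\qquad h_1=ze^{-z}.
\]
We say that an entire solution \emph{has spectrum} $\mu\in\cM$ if there is $C$ such that, for all $t\leq-C$,
\begin{equation}\label{e.spectrum}
V\leq C(1+|z|)\quad\text{for }z\leq0,\qquad\Big|V-\int h_\lambda\,d\mu\Big|\leq Ce^{-z/\lambda_*}\quad\text{for }z\geq0.
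\end{equation}

\begin{proposition}[Liouville theorem]\label{p.liouville}
At most one entire solution has a given spectrum $\mu$. We denote it by $v_\mu$ when it exists. An entire solution has at most one spectrum. Furthermore, $v_0=0$,
\begin{equation}\label{e.cov}
v_\mu(t_0+\cdot,x_0+\cdot)=v_{e_\lambda(t_0,x_0)\mu},
\end{equation}
and $v_{a_\lambda\delta_\lambda}(t,x)=\Phi_\lambda(x-c_\lambda t)$ for $0<\lambda\leq\lambda_*$.
\end{proposition}

\begin{proof}
\step1{The spectrum determines the solution.}
Let $D=V_1-V_2$ for two solutions with the same spectrum. For $t\leq-C$, the function $\hat D$ is bounded. It tends to zero, uniformly in $t$, as $z\to-\infty$, and also as $z\to+\infty$ if $\chi>1$. Since $\chi\lambda_*\leq1$, Proposition~\ref{p.basic}(c) gives
\[
\hat D_t\leq\hat D_{zz}+b\hat D_z\quad\text{on }\{\hat D>0\},\qquad\text{where }b=c-2\lambda_*-\chi\alpha.
\]
Fix $\eps>0$. Choose $L$ so that $\hat D\leq\eps$ for $z\leq-L$, and also for $z\geq L$ if $\chi>1$.

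If $\chi\leq1$, then $b\leq0$, so solutions of the heat equation that increase in $z$ are supersolutions. Hence, for $-n<t\leq-C$,
\[
\hat D\leq\eps+C\operatorname{erf}\Big(\frac{z+L}{2\sqrt{t+n}}\Big)\qquad\text{on }z\geq-L.
\]
If $\chi>1$, we use instead the supersolution $\eps+Ce^{-\gamma(t+n)}(2-e^{-B(z+L)})$ on $|z|\leq L$, where $B=1+\|b\|_\infty$ and $2\gamma=e^{-2BL}$. Letting $n\to\infty$ and $\eps\to0$ gives $D\leq0$ for $t\leq-C$. By symmetry and forward uniqueness, $D\equiv0$.

\step2{The solution determines the spectrum.}
Suppose that $\mu$ and $\mu'$ are both spectra. Fix $t\leq-C$ and let $\tilde\mu=e_\lambda(t,ct)(\mu-\mu')$. Then $f(z)=\int h_\lambda(0,z)\,d\tilde\mu$ is $O(e^{-z})$, so $\int_0^\infty e^{sz}f(z)\,dz$ is analytic on $\operatorname{Re}s<1$. For $\operatorname{Re}s<0$ it equals
\[
\int\frac{d\tilde\mu(\lambda)}{\lambda-s}\quad\text{if }\chi>1,\qquad\int\frac{d\tilde\mu(\lambda)}{(1-s)^2-(1-\lambda)^2}\quad\text{if }\chi\leq1.
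\]
By the Stieltjes inversion formula, $\tilde\mu$ vanishes on $[0,1)$. An atom at $1$ is impossible because $ze^{-z}$ is not $O(e^{-z})$.

\step3{Translations and waves.}
For $t\leq-C$, both $V$ and $\int h_\lambda\,d\mu$ are bounded on strips $|z|\leq L$. This proves~\eqref{e.cov} if $\chi>1$. If $\chi\leq1$, we use in addition that
\[
h_\lambda(t_0+t,x_0+x)-e_\lambda(t_0,x_0)h_\lambda(t,x)=h_\lambda(t_0,x_0)\,e_{2-\lambda}(t,x),
\]
and that $e_{2-\lambda}\leq e^{-z}$ for $t\leq0\leq z$.

Let $\Psi$ be the average of $\Phi_\lambda$. On $x\leq0$, it equals $1+(\chi-x)/(c_\lambda-\chi)$ in the nonlocal model and $1$ in the local model. In both cases $\Psi(0)+\lambda\Psi'(0)=k_\lambda$. By~\eqref{e.V}, $\Psi$ is $C^1$ and $\Psi''+c_\lambda\Psi'+\Psi=0$ on $x>0$. Thus, on $x\geq0$ and for some $B\in\R$,
\[
\Psi(x)=\frac{k_\lambda}{1-\lambda^2}e^{-\lambda x}+Be^{-x/\lambda}\quad\text{if }\lambda<1,\qquad\Psi(x)=(k_1x+B)e^{-x}\quad\text{if }\lambda=1.
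\]
Since $x-c_\lambda t\geq z$ for $t\leq0$, the function $\Psi(x-c_\lambda t)$ satisfies~\eqref{e.spectrum} with $\mu=a_\lambda\delta_\lambda$.
\end{proof}

\section{Convergence for Bounded Data}\label{s.conv}

\subsection{The main convergence result}

We allow the datum to vary along the sequence, which will also give the existence of $v_\mu$.

\begin{proposition}\label{p.conv}
Fix $N\geq1$. Let $v^n$ be solutions with admissible data $v^n_\ini\leq N$. If $\chi\leq1$, assume that $v^n_\ini\to0$ pointwise. If $T_n\to\infty$ and $\mu^n_{T_n,m(T_n)}\to\mu$, then $v_\mu$ exists and
\[
v^n(T_n+\cdot,m(T_n)+\cdot)\to v_\mu
\]
in the sense of Proposition~\ref{p.basic}(d).
\end{proposition}

For bounded data, Theorem~\ref{t.all}(ii) follows by taking $v^n_\ini=v_\ini(X_n-m(T_n)+\cdot)$ and using Lemma~\ref{l.measure}(d).

The proof is organized around the condition
\begin{equation}\label{e.confined}
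v^n(t,m(t))<1\qquad\text{for }0<t<T_n.
\end{equation}
Suppose that it holds, and note that $\inf m'>\chi$. In the nonlocal model, Proposition~\ref{p.basic}(b) and the maximum principle give $v^n\leq N+(m(t)-x)/(\inf m'-\chi)$ on $x\leq m(t)$. Thus, in both models and for $t<T_n$,
\begin{equation}\label{e.behind}
F^n=0\quad\text{for }x\geq m(t),\qquad F^n\leq V^n\leq C\big(1+(m(t)-x)_+\big).
\end{equation}
Proposition~\ref{p.basic}(b) propagates the linear bound to times $T_n+O(1)$. Hence the shifted solutions have convergent subsequences. Each limit is an entire solution such that, for $t<0$,
\begin{equation}\label{e.behind2}
F=0\quad\text{a.e. on }z>0,\qquad F\leq V\leq C(1+|z|)\quad\text{on }z\leq0.
\end{equation}
By Proposition~\ref{p.liouville}, it then only remains to check the second bound in~\eqref{e.spectrum}. For $\chi\leq1$ we use two lemmas, whose proofs are postponed to Section~\ref{ss.edge}.

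\begin{lemma}\label{l.edge}
If $\chi\leq1$, then Proposition~\ref{p.conv} holds under the extra assumption~\eqref{e.confined}.
\end{lemma}

\begin{lemma}\label{l.confine}
Let $\chi\leq1$ and $N\geq1$. There is $\delta>0$ with the following property. If $v_\ini\leq N$ is admissible, $v_\ini(-1/\delta)\leq\delta$, $T\geq1/\delta$, and $M(T,m(T))\leq\delta$, then $v(t,m(t))<1$ for $0<t\leq T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.conv}]
Replace $T_n$ by $T_n-L$, and translate the data to the left by $m(T_n)-m(T_n-L)$. By Lemma~\ref{l.measure}(c), the assumptions hold with $\mu$ replaced by $e^{-(1+\lambda^2)L}\mu$. In view of~\eqref{e.cov}, we may thus assume that the mass of $\mu$ is as small as we like. If $\chi\leq1$, Lemma~\ref{l.confine} gives~\eqref{e.confined} for large $n$, and Lemma~\ref{l.edge} finishes the proof.

Let $\chi>1$, and let $\mu$ have mass less than $1/2$. Now $M^n(t,\cdot)=\Gamma_t*V^n_\ini\geq V^n(t,\cdot)$. By Lemma~\ref{l.measure}(b), $M^n(t,ct)<1$ for $t\leq T_n$ and large $n$, so~\eqref{e.confined} holds. On $x>ct$, the function $f=M^n-V^n$ solves $f_t=f_{xx}+f$, vanishes initially, and has boundary values in $[0,1]$. Since $e^{-\chi z}$ solves the same equation,
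\[
0\leq M^n-V^n\leq e^{-\chi z}\qquad\text{for }z\geq0,\ t\leq T_n.
\]
By Lemma~\ref{l.measure}(c), $M^n(T_n+t,cT_n+x)\to\int e_\lambda(t,x)\,d\mu$. Every limit therefore satisfies~\eqref{e.spectrum}.
\end{proof}

\subsection{The leading edge when $\chi\leq1$}\label{ss.edge}

\begin{proof}[Proof of Lemma~\ref{l.edge}]
Let $v$ be a subsequential limit. Fix $t<0$ and $x\in\R$, and put
\[
T=T_n+t,\qquad X=m(T_n)+x,\qquad\sigma=X-m(T).
\]
Then $\sigma\to z=x-2t$ and $X/T\to2$. Applying $2\partial_x+X/T$ to Duhamel's formula for~\eqref{e.V} gives
\begin{equation}\label{e.identity}
\Big(2V^n_x+\frac XTV^n\Big)(T,X)=\int K(0,y)V^n_\ini(y)\,dy-\int_0^T\!\!\int K(s,y)F^n(s,y)\,dy\,ds,
\end{equation}
where
\[
K(s,y)=\frac{y-sX/T}{T-s}\,\Gamma_{T-s}(X-y).
\]
In Steps (1) and (2), constants may depend on $(t,x)$, locally uniformly.

\step1{A bound on the kernel.}
By~\eqref{e.behind}, the last integral involves only the points $y=m(s)-p$ with $p\geq0$, where $F^n\leq C(1+p)$. Let $d=\min\{s,T-s\}$. Since $\ell(s)$ increases and $\ell(s)/s$ decreases,
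\[
0\leq\ell(s)-\frac sT\ell(T)\leq\min\Big\{\ell(s),\frac{T-s}T\ell(T)\Big\}\leq\ell(d).
\]
Therefore $|y-sX/T|\leq\ell(d)+p+|\sigma|$. Also $X-y-2(T-s)=\sigma+p+\ell(s)-\ell(T)$. Using~\eqref{e.Gamma}, we find, for $0\leq s\leq T-1$,
\begin{equation}\label{e.kernel}
|K(s,y)|\leq C\big(\ell(d)+p\big)e^{-p}\Big(\frac{T+8}{(s+8)(T-s)}\Big)^{3/2}\leq\frac{C(1+p)e^{-p}}{(1+d)^{4/3}}.
\end{equation}

\step2{Passing to the limit.}
Fix $R\geq1$, and split the time integral in~\eqref{e.identity} at $R$ and $T-R$. By~\eqref{e.kernel}, the middle part is $O(R^{-1/3})$, uniformly in $n$. The part over $[0,R]$ tends to zero by dominated convergence, because $F^n\leq\Gamma_s*V^n_\ini\to0$ pointwise. The part over $[T-R,T]$ tends to
\[
2(\partial_x+1)\int_{t-R}^t\Gamma_{t-s}*F(s)\,ds,
\]
evaluated at $x$. Here we use~\eqref{e.behind} and the weak convergence of the shifted $F^n$.

Next, compare the first term on the right of~\eqref{e.identity} with $M^n(T,X)$. They differ only through the weights $y/T$ and $(y-\sigma)_+/T$. The region $y\leq L$ contributes $o(1)$ to both, by~\eqref{e.kernel0} and dominated convergence. On $y\geq L$, the ratio of the weights is $1+O(1/L)$. By Lemma~\ref{l.measure}(c), this term therefore tends to $\int e_\lambda(t,x)\,d\mu$.

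Multiplying by $e^z/2$, we obtain, locally uniformly in $z\in\R$,
\begin{equation}\label{e.limit}
\hat V_z(t,z)=\frac12\int e^{(1-\lambda)z+(1-\lambda)^2t}\,d\mu(\lambda)-\lim_{R\to\infty}\partial_z\int_0^R\big(G_s*\hat F(t-s)\big)(z)\,ds.
\end{equation}

\step3{A bound that is uniform in $t$ and $z$.}
Let $z\geq0$, and integrate~\eqref{e.limit} over $[-z,z]$. The first term on the right gives $e^z\int h_\lambda\,d\mu$. For the second, we use~\eqref{e.behind2} and the Green's function of the half-line:
\[
\int_0^\infty|G_s(z-y)-G_s(z+y)|\,ds=\min\{z,|y|\}.
\]
This yields
\[
\Big|\hat V(t,z)-\hat V(t,-z)-e^z\int h_\lambda\,d\mu\Big|\leq C\int_{-\infty}^0|y|(1+|y|)e^y\,dy,
\]
where $C$ is the constant in~\eqref{e.behind2}. Since $\hat V(t,-z)\leq C(1+z)e^{-z}$, the solution $v$ has spectrum $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.confine}]
Otherwise there are counterexamples $v^n$, $T_n$ with $\delta=1/n$. We have $v^n\leq\Gamma_t*V^n_\ini\to0$ locally uniformly on $[0,\infty)\times\R$. Hence, for large $n$, there is a first time $t_n\leq T_n$ at which $v^n(t_n,m(t_n))=1$, and $t_n\to\infty$. By Lemma~\ref{l.measure}(b), $M^n(t_n,m(t_n))\leq2/n$. Lemma~\ref{l.edge} applies with the times $t_n$ and $\mu=0$. It gives $v^n(t_n,m(t_n))\to0$, a contradiction.
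\end{proof}

\subsection{The family $v_\mu$}

\begin{corollary}\label{c.family}
The solution $v_\mu$ exists for every $\mu\in\cM$. Both $v_\mu$ and $V_\mu$ depend continuously on $\mu$, and $\mu\leq\mu'$ implies $v_\mu\leq v_{\mu'}$. If $\mu\neq0$, then $v_\mu>0$, and $\theta$ is finite and continuous at $\mu$. If, moreover, solutions $v^n$ converge locally uniformly to $v_\mu$ and $t>\theta(\mu)$, then $v^n(t,0)\geq1$ for large $n$.
\end{corollary}

\begin{proof}
Call $\mu$ attainable if it arises in Proposition~\ref{p.conv} from data that are at most $1$ and tend to zero pointwise. Suppose that attainable measures $\mu^k$ converge to $\mu$. From the $k$th sequence, choose one term with $T\geq2k$ and $v_\ini(-k)\leq1/k$. Choose it so far out that its measure is within $1/k$ of $\mu^k$, and its shifted $v$ and $V$ are within $1/k$ of $v_{\mu^k}$ and $V_{\mu^k}$ on $[-k,k]^2$. Proposition~\ref{p.conv} applies to the chosen terms. Thus $\mu$ is attainable, $v_{\mu^k}\to v_\mu$, and $V_{\mu^k}\to V_\mu$. The measures in Lemma~\ref{l.realize} are dense, so existence and continuity follow.

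Ordered measures give ordered data in Lemma~\ref{l.realize}. Monotonicity in $\mu$ follows by rounding $\lambda$ to finer and finer grids in $(0,\lambda_*)$. By~\eqref{e.cov}, it implies that
\begin{equation}\label{e.cone}
v_\mu(t+s,x)\geq v_\mu(t,0)\qquad\text{whenever }s\geq0\text{ and }x\leq cs.
\end{equation}

Let $\mu\neq0$. Then $v_\mu\not\equiv0$, so $v_\mu(t,\cdot)\not\equiv0$ for very negative $t$, and Proposition~\ref{p.basic}(b) gives $v_\mu>0$. Since $h_\lambda(t,0)\leq(1+2|t|)e^t$ for $t\leq0$,~\eqref{e.spectrum} shows that $\theta(\mu)>-\infty$. If $\theta(\mu)=+\infty$, then $v_\mu$ is a bounded positive solution of $v_t=v_{xx}+v$ on $x>0$ for all time. Comparison with $\eps e^{3t/4}\sin(x/2)$ on $(0,2\pi)$ rules this out.

If $t>\theta(\mu)$, then~\eqref{e.cone} gives $v_\mu\geq1$ near $(t,0)$, and Lemma~\ref{l.nondeg} yields the last assertion. That assertion implies the upper semicontinuity of $\theta$. Lower semicontinuity holds because each $v_\mu(\cdot,0)$ is nondecreasing.
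\end{proof}

\subsection{Light data}

\begin{proof}[Proof of Theorem~\ref{t.all}(i) for bounded data]
Let $v_\ini\leq N$ be light, with $N\geq1$. By~\eqref{e.M}, $M(T,m(T)+\sigma)\to0$ as $\sigma\to\infty$, uniformly in $T\geq1$. After a translation, Lemma~\ref{l.confine} gives $v(t,m(t))<1$ for all $t>0$. Thus~\eqref{e.behind} holds for all time. Since $\hat V_t=\hat V_{zz}-\hat F$,
\[
a(R):=\frac1{\sqrt{4\pi}}\int y\hat V(R,y)\,dy=\frac1{\sqrt{4\pi}}\Big(\int y\hat V_\ini\,dy-\int_0^R\!\!\int y\hat F\,dy\,ds\Big).
\]
By~\eqref{e.behind}, $\int|y|\hat F(s,y)\,dy\leq C\ell(s)e^{-\ell(s)}$, which is integrable in $s$. Hence $a(R)$ has a finite limit $a$.

We claim that $a>0$. On $z>0$, the function $\hat V$ solves the heat equation. It therefore dominates the Dirichlet solution started from $\hat V(1,\cdot)$, whose first moment is constant and positive. On $z<0$, Proposition~\ref{p.basic}(a)--(b) gives $\hat V\leq\min\{Ct^{-1/2},(N+t)e^z\}$, so $\int_{-\infty}^0|z|\hat V\,dz\to0$. The claim follows.

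Now repeat the proof of Lemma~\ref{l.edge} with $v^n=v$ and any $T_n\to\infty$. The assumptions on the data and on $\mu$ were used there only for the initial term in~\eqref{e.identity} and the integral over $[0,R]$. For fixed $s$ and $y$,~\eqref{e.Gamma} gives
\[
K(s,2s+y)\to(4\pi)^{-1/2}e^{-z}\,ye^y .
\]
By~\eqref{e.kernel0},~\eqref{e.kernel}, and dominated convergence, these two terms together tend to $a(R)e^{-z}$. Letting $R\to\infty$, we obtain~\eqref{e.limit} with $\mu=a\delta_1$. Step (3) then shows that every limit is $v_{a\delta_1}$.
\end{proof}

\section{Front Location}\label{s.front}

We now deduce the remaining statements from Theorem~\ref{t.all}(i)--(ii). Boundedness of the datum is not otherwise used. For a datum that is not light, Lemma~\ref{l.measure}(d) gives $X(T)\geq m(T)-C$ for large $T$. It also allows us to apply Lemma~\ref{l.measure}(c) to the translates $v_\ini(X(T_n)-m(T_n)+\cdot)$.

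\subsection{The arrival time}

\begin{proof}[Proof of Theorem~\ref{t.all}(iii)]
By compactness and the continuity of $\theta$, it is enough to consider $T_n\to\infty$ with $\mu_{T_n}\to\mu$. Let $X_n=X(T_n)$ and $t_n=\overline t(X_n)$. We must show that $t_n-T_n\to\theta(\mu)$. Since $v\leq\Gamma_t*V_\ini$ and $X_n\to\infty$, we have $t_n\to\infty$.

Part (ii) and Corollary~\ref{c.family} give $\limsup(t_n-T_n)\leq\theta(\mu)$. Since $v(t_n,X_n)=1$, every finite limit point of $t_n-T_n$ is at least $\theta(\mu)$. Suppose that $t_n-T_n\to-\infty$ along a subsequence. For each $L>0$, Lemma~\ref{l.measure}(b)--(c) gives
\[
M(t_n,X_n)\leq M\big(t_n,X_n-m(T_n-L)+m(t_n)\big)\leq2M(T_n-L,X_n)\leq2e^{-L}+o(1).
\]
Thus $\mu_{t_n,X_n}\to0$, and part (ii) yields $v(t_n,X_n)\to0$, a contradiction.
\end{proof}

\subsection{Basins of attraction}

\begin{proof}[Proof of Theorem~\ref{t.basin}]
A light datum is $O(e^{-x})$ at $+\infty$, so it satisfies~\eqref{e.tail} exactly when $\lambda=1$. By Theorem~\ref{t.all}(i), Proposition~\ref{p.liouville}, and Lemma~\ref{l.nondeg}, its solution converges to $\Phi_1$, with
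\begin{equation}\label{e.lightfront}
\overline x(t)=m(t)+\log(a/a_1)+o(1).
\end{equation}
In Steps (1)--(4), the datum is not light. We show that both sides of the equivalence amount to $\mu_T\to\delta_\lambda$.

\step1{Convergence to $\Phi_\lambda$ is equivalent to $\mu_T\to\delta_\lambda$.}
By Proposition~\ref{p.liouville}, $v_{\delta_\lambda}(t,x)=\Phi_\lambda(x-c_\lambda t+\lambda^{-1}\log a_\lambda)$. If $\mu_T\to\delta_\lambda$, then Theorem~\ref{t.all}(ii) and Lemma~\ref{l.nondeg} give~\eqref{e.position} and the convergence to $\Phi_\lambda$.

Conversely, assume convergence to $\Phi_\lambda$, and let $\mu_{T_n}\to\mu$. Fix $t<\theta(\mu)$. Since $0<v_\mu(t,0)<1$ and $v$ is monotone in $x$, the sequence $\overline x(T_n+t)-X(T_n)$ is bounded. Hence $v_\mu(t,\cdot)$ is a translate of $\Phi_\lambda$. By forward uniqueness, $v_\mu$ is a translate of the traveling wave. Its spectrum has mass one, so $\mu=\delta_\lambda$.

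\step2{We may replace $v_\ini$ by $V_\ini$ in~\eqref{e.tail}.}
Assume that $\chi>0$, as otherwise the two agree. We have $v_\ini\leq V_\ini$. Any bound $v_\ini\leq Ce^{-\kappa x}$ on $x\geq0$ with $0<\kappa<\lambda_*$ passes to $V_\ini$, because $\lambda_*\leq1/\chi$. Finally, for $x,\eta>0$,
\[
V_\ini((1+\eta)x)\leq v_\ini(x)+e^{-\eta x/\chi}V_\ini(x).
\]
If $V_\ini=e^{-\lambda x+o(x)}$ with $\lambda<\lambda_*$, the last term is negligible compared to the left side. Thus $v_\ini\geq e^{-\lambda(1+\eta)x+o(x)}$ for every $\eta>0$.

\step3{The condition~\eqref{e.tail} implies $\mu_T\to\delta_\lambda$.}
For fixed $\kappa\in(0,\lambda_*)$, the inequality $\nu_{T,X(T)}([\kappa,\kappa+1/T])\leq1$ gives
\begin{equation}\label{e.star}
V_\ini(X(T)-2\kappa T)\leq e^{-(1-\kappa^2)T+o(T)}.
\end{equation}
We claim that $X(T)\geq c_\lambda T-o(T)$. This is known if $\lambda=\lambda_*$. If $\lambda<\lambda_*$ and $X(T)\leq(c_\lambda-\eta)T$ along a sequence, with $\eta>0$ small, then~\eqref{e.tail} gives $V_\ini(X(T)-2\lambda T)\geq e^{-(1-\lambda^2-\lambda\eta)T+o(T)}$. This contradicts~\eqref{e.star}.

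By the claim and~\eqref{e.tail}, the density of $\nu_{T,X(T)}$ at $\kappa$ is at most
\[
e^{(1-\kappa^2)T-\lambda(c_\lambda-2\kappa)T+o(T)}=e^{-(\kappa-\lambda)^2T+o(T)},
\]
locally uniformly for $\kappa<c_\lambda/2$. Either $c_\lambda/2>\lambda_*$ or $\lambda=\lambda_*=1$. In both cases, Lemma~\ref{l.measure}(a) now gives $\mu_T\to\delta_\lambda$.

\step4{The limit $\mu_T\to\delta_\lambda$ implies~\eqref{e.tail}.}
By Lemma~\ref{l.measure}(c), $M(T+1,X(T)+x)\to e^{-\lambda(x-c_\lambda)}$. Hence $X(T+1)-X(T)\to c_\lambda$, and so $X(T)/T\to c_\lambda$. From~\eqref{e.star},
\[
\limsup_{x\to\infty}\frac{\log V_\ini(x)}x\leq-\frac{1-\kappa^2}{c_\lambda-2\kappa},
\]
and the right side tends to $-\lambda$ as $\kappa\nearrow\lambda$. If $\lambda<\lambda_*$, then $\nu_{T,X(T)}([\lambda-\eta,\lambda+\eta])\to1$ for small $\eta>0$. Therefore
\[
V_\ini\big(X(T)-2(\lambda+\eta)T\big)\geq e^{-(1-(\lambda-\eta)^2)T+o(T)}.
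\]
Letting $\eta\to0$ gives the matching lower bound.

\step5{Convergence of the density.}
Consider the nonlocal model, with any datum that satisfies~\eqref{e.tail}. We have shown that $v(t+s,\overline x(t)+y)\to\Phi_\lambda(y-c_\lambda s)$ locally uniformly in $(s,y)$. Monotonicity and interior estimates for~\eqref{e.nondiv} give the convergence in~\eqref{e.rho} on $x\geq\overline x(t)-L$, for every $L$.

On $\{v>1\}$ we have $\rho_t+\chi\rho_x=\rho_{xx}$. Given $\eta>0$, there is $t_1$ after which $|\rho-(c_\lambda-\chi)^{-1}|\leq\eta$ on $\{v=1\}$. By interior estimates, $\rho$ obeys~\eqref{e.left} on bounded intervals of $[t_1,\infty)$. The maximum principle gives
\[
\big|\rho-(c_\lambda-\chi)^{-1}\big|\leq\eta+C_\eta e^{-\beta(x-(\chi+\beta)t)}\qquad\text{on }\{v>1,\ t\geq t_1\},
\]
and~\eqref{e.rho} follows.
\end{proof}

\subsection{The pushed, pushmi-pullyu, and pulled cases}

\begin{proof}[Proof of Theorem~\ref{t.front}]
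If $I<\infty$, then $v_\ini=O(e^{-\lambda_*x})$ at $+\infty$ by monotonicity, so the solution converges to $\Phi_{\lambda_*}$. The pulled case is~\eqref{e.lightfront}. For $\chi\geq1$, Lemma~\ref{l.measure}(d) and~\eqref{e.position} give
\[
\overline x(t)=ct-r\log t+\lambda_*^{-1}\log(J/a_{\lambda_*})+o(1).
\]
Here $a_{\lambda_*}=1$ if $\chi=1$, and $a_{\lambda_*}=\chi^{q-1}/(\chi^2-1)$ if $\chi>1$. These are the stated formulas.

Suppose that $I=\infty$. The datum $\min\{v_\ini,e^{-\lambda_*x}\}$ also has $I=\infty$. Indeed, either it agrees with $v_\ini$ near $+\infty$, or it is at least $e^{-\lambda_*x_k}$ on $[x_k-1,x_k]$ for a sequence $x_k\to\infty$. By comparison, we may thus assume that~\eqref{e.tail} holds with $\lambda=\lambda_*$. Then Lemma~\ref{l.measure}(d), with $J=\infty$, and~\eqref{e.position} give $\overline x(t)-ct+r\log t\to\infty$.
\end{proof}

\section{Unbounded Data}\label{s.unbdd}

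\subsection{Removing the mass on the far left}

All three theorems are now proved for bounded data, and hence for the local model. It remains to prove Theorem~\ref{t.all}(i)--(ii) in the nonlocal model when $v_\ini(-\infty)=\infty$. Let $v^N$ be the solution with datum $\min\{v_\ini,N\}$, where $N\geq2$. After increasing $\beta$ slightly, we may assume that $v_\ini=o(e^{-\beta x})$ at $-\infty$. Put $c_0=\chi+\beta<c$.

\begin{lemma}\label{l.trunc}
There is $x_0$ such that, for every $\eps>0$ and all large $N$,
\[
V^N\leq V\leq(1+\eps)V^N\qquad\text{for }t\geq0,\ x\geq x_0+1+c_0t.
\]
\end{lemma}

\begin{proof}
The lower bound is the comparison principle. There is $x_0$ such that $v^N\geq1$ on $x\leq x_0+1+c_0t$, for all $t>0$ and $N\geq2$. It suffices to check this for $N=2$. For large $t$ it follows from Theorem~\ref{t.front}, and for bounded $t$ from $v^N\geq G_t*v^N_\ini$.

Choose a smooth $g\geq0$ with $g(x)=e^{-\beta x}$ for $x\leq x_0$ and $g(x)=0$ for $x\geq x_0+1$. Let $B=1+\|g''+\beta g'\|_\infty$, which is finite, and set
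\[
\overline V=(1+\eps)V^N+\frac\eps B\,g(x-c_0t).
\]
In the nonlocal model,~\eqref{e.V} reads
\[
V_t-V_{xx}=\min\{V,\,1-\chi V_x\}.
\]
Where $v^N<1$, the term with $g$ vanishes and $\overline V_t-\overline V_{xx}=\overline V$. Where $v^N\geq1$,
\[
\overline V_t-\overline V_{xx}+\chi\overline V_x=1+\eps-\frac\eps B(g''+\beta g')\geq1.
\]
Thus $\overline V$ is a supersolution.

It remains to order the data. For large $N$ we have $V_\ini-V^N_\ini\leq(\eps/B)e^{-\beta x}$, which handles $x\leq x_0$. Let $x\geq x_0$ and $N\geq v_\ini(x_0)$. If $\chi=0$, then $V_\ini=V^N_\ini$ there. If $\chi>0$, then $e^{x/\chi}(V_\ini-V^N_\ini)$ is constant and $e^{x/\chi}V^N_\ini$ is nondecreasing. So $V_\ini/V^N_\ini$ is largest at $x_0$, where it tends to $1$ as $N\to\infty$. Hence $V_\ini\leq\overline V(0,\cdot)$ for large $N$, and $V\leq\overline V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.all}(i)--(ii) for unbounded data]
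We begin with (ii), and let $\sigma_n=X_n-m(T_n)$. Along a subsequence, $\mu^N_{T_n,X_n}\to\mu^N\leq\mu$ for every integer $N$. We claim that $\mu^N\to\mu$. If $\chi\leq1$, the measures involve only the values of the data on $y\geq\sigma_n$, and $\sigma_n\to\infty$. The claim then follows from Lemma~\ref{l.trunc} at $t=0$. If $\chi>1$, then $\sigma_n$ is bounded below, and~\eqref{e.M} shows that the mass of $\mu-\mu^N$ is at most $C\int e^{x/\chi}(v_\ini-N)_+\,dx$, which tends to zero.

By the bounded case, $V^N(T_n+\cdot,X_n+\cdot)\to V_{\mu^N}$. By Corollary~\ref{c.family}, $V_{\mu^N}\to V_\mu$. Since $X_n-c_0T_n\to\infty$, Lemma~\ref{l.trunc} gives $V(T_n+\cdot,X_n+\cdot)\to V_\mu$ locally uniformly. Interior estimates for~\eqref{e.V} yield the convergence of $v=V+\chi V_x$. The limit does not depend on the subsequence.

In case (i), $V^N(T+\cdot,m(T)+\cdot)\to V_{b_N\delta_1}$ for some $b_N>0$. Comparing these limits as $z\to\infty$, Lemma~\ref{l.trunc} gives $b_N\leq b_{N'}\leq(1+\eps)b_N$ whenever $N'\geq N$ and $N$ is large. Hence $b_N$ has a limit $a\in(0,\infty)$, and we conclude as before.
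\end{proof}

Section~\ref{s.front} now applies to all admissible data. This completes the proofs of Theorems~\ref{t.front}, \ref{t.basin}, and~\ref{t.all}.

\subsection{Sharpness of the growth condition}\label{ss.sharp}

Consider the nonlocal model, and let $\beta\geq c-\chi$. Define
\[
\phi(x)=1-\frac x\beta+B(e^{-\beta x}-1)\qquad\text{for }x\leq0,
\]
and continue it to $x>0$ as a $C^1$ function solving $\phi''+(\chi+\beta)\phi'+\phi=0$. If $B$ is large, $\phi$ decreases to zero at a finite point, beyond which we set $\phi=0$. The corner is convex, so $\phi(x-(\chi+\beta)t)$ is a subsolution of~\eqref{e.v}.

The exponentially bounded solution with datum $\phi$ therefore has $\overline x(t)\geq(\chi+\beta)t$, although the datum vanishes for large $x$. If $\beta>c-\chi$, the cells arriving from behind raise the speed above $c$. If $\beta=c-\chi$ and $\chi\leq1$, they already destroy the logarithmic delay.

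\end{document}
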